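\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SEP}{\operatorname{SEP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof that separating comb inequalities is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comb inequalities are among the main cutting planes used to solve the symmetric travelling salesman problem. Finet and Drouin-Touchette recently proved that it is NP-complete to decide whether one of them is violated, even at a half-integral point of the subtour elimination polytope whose support graph is nonplanar and has maximum degree four. We give a short, self-contained proof of this theorem by a reduction from exact cover by 3-sets. The construction consists of cycles and a single four-vertex gadget. Its edge weights decompose into cycles in such a way that one counting argument proves subtour feasibility and locates all tight sets. The handle of a violated comb then defines a circulation in an auxiliary digraph, and this circulation is an exact cover. An instance with $m$ elements and $p$ triples gives a graph with $2m+30p+6$ vertices.
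\end{abstract}

\section{Introduction}\label{sec:introduction}

In the symmetric travelling salesman problem (TSP), one looks for a cheapest Hamiltonian cycle in a complete graph with edge costs. Exact solvers follow the method of Dantzig, Fulkerson and Johnson~\cite{DFJ}. They solve a linear relaxation, look for valid inequalities that its solution violates, add them, and repeat. The search for a violated inequality in a given class is the \emph{separation problem} for that class.

Comb inequalities, which Gr\"otschel and Padberg~\cite{GP} obtained by extending a class of Chv\'atal~\cite{Chvatal}, are central to these solvers~\cite{ABCC}. Padberg and Gr\"otschel~\cite{PG} conjectured that they can be separated in polynomial time. The question stayed open until Finet and Drouin-Touchette~\cite{FD} proved that the problem is NP-hard. Their reduction from 3-SAT represents Boolean relations by six-vertex ladders and variables by prisms. It duplicates relations and adds an anchor relation to control the parity of the number of teeth, and it adds padding relations to control the small cuts. The analysis goes through a case distinction on cuts, a separate study of combs in a seven-vertex graph, and a final modification that makes the support nonplanar.

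We prove the same theorem, with all its restrictions, without these devices. We keep the general plan of~\cite{FD}, which is to locate the tight sets, confine the teeth to gadgets, and read a solution from the handle. Our gadget is their ladder with two rungs instead of three. The simplification comes from the way the gadgets are assembled.

Sections~\ref{subsec:SEP} and~\ref{subsec:combs} fix notation and review earlier work. Section~\ref{sec:results} states the theorem and outlines the argument. Section~\ref{sec:proof} contains the complete proof, and Section~\ref{sec:conclusion} concludes.

\subsection{The subtour elimination polytope}\label{subsec:SEP}

Let $x$ assign a weight to each edge of the complete graph on a set $V$ of $n$ vertices. For $S\subseteq V$, let $x[S]$ be the total weight of the edges with both ends in $S$. An edge is \emph{cut} by $S$ if it has exactly one end in $S$, and $d(S)=x(\delta(S))$ is the total weight of these edges. The \emph{subtour elimination polytope} $\SEP(n)$ consists of the vectors $x\geq0$ such that
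\[
 d(\{v\})=2\quad(v\in V),\qquad d(S)\geq2\quad(\varnothing\neq S\subsetneq V).
\]
Membership in $\SEP(n)$ can be tested in polynomial time by a minimum cut computation. Adding the degree equations over $S$ gives
\begin{equation}\label{eq:degree}
 d(S)=2|S|-2x[S].
\end{equation}
A set $S$ is \emph{tight} if $d(S)=2$. The point $x$ is \emph{half-integral} if all its coordinates lie in $\{0,\frac12,1\}$, in which case \eqref{eq:degree} shows that every $d(S)$ is an integer. The \emph{support graph} is formed by the edges of positive weight. From now on, ``edge'' means an edge of the support graph.

\subsection{Comb inequalities and exact separation}\label{subsec:combs}

A \emph{comb} consists of a \emph{handle} $H\subseteq V$ and an odd number $s\geq3$ of pairwise disjoint \emph{teeth} $T_1,\dots,T_s\subseteq V$. The two \emph{halves} $T_i\cap H$ and $T_i\setminus H$ of each tooth must be nonempty. The comb is \emph{violated} if $x$ fails the inequality
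\begin{equation}\label{eq:comb}
 d(H)+\sum_{i=1}^s d(T_i)\geq 3s+1.
\end{equation}
Replacing $H$ by $V\setminus H$ gives a comb with the same inequality. An exact separation algorithm returns a violated comb or correctly reports that there is none.

Polynomial algorithms are known when all teeth have two vertices (Padberg and Rao~\cite{PR}) and when the number of teeth is fixed (Carr~\cite{Carr}). On $\SEP(n)$, inequality~\eqref{eq:comb} can fail by at most one. For planar support graphs, Fleischer and Tardos~\cite{FT} find a violated comb whenever some comb attains this maximum. Other algorithms search larger classes of inequalities and need not return a comb. They include those of Letchford~\cite{Letchford} for planar support graphs, of Caprara, Fischetti and Letchford~\cite{CFL} for maximally violated mod-$k$ cuts, and of Fleischer, Letchford and Lodi~\cite{FLL} for a superclass of the simple comb inequalities. We know of no hardness proof for general combs other than that of~\cite{FD}.

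\section{Results}\label{sec:results}

\subsection{NP-completeness and proof outline}

We reprove the main theorem of~\cite{FD}.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a given point $x\in\SEP(n)$ violates a comb inequality. This remains true when $x$ is half-integral and its support graph is nonplanar and has maximum degree four. Exact separation of comb inequalities is therefore NP-hard, also under these restrictions.
\end{theorem}

The only hardness result we use is the NP-completeness of \emph{exact cover by 3-sets} (Karp~\cite{Karp}; see~\cite[problem SP2]{GJ}). In this problem we are given a family $\cF$ of three-element subsets of $\{1,\dots,m\}$, and we must decide whether some subfamily partitions $\{1,\dots,m\}$.

We first view an exact cover as a directed cycle of length $2m+1$ in a digraph, subject to the condition that certain nodes are used together or not at all. This is a variant of the integer equal flow problem~\cite{Sahni,MS}, and this step is a standard kind of encoding. We then replace each node by a cycle, called a ring, and each arc by a square joining two rings. Further cycles, called ties, link the nodes that must be used together. Three observations drive the proof.
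\begin{enumerate}
 \item The vector $2x$ is a sum of cycles, with two through each vertex. A tight set splits at most two of them, and this forces it or its complement to be a single vertex or a subset of a square. Since squares have only four vertices, counting shows that the teeth of a violated comb lie in squares.
 \item Going around a ring, one enters the handle as often as one leaves it. This is flow conservation at the corresponding node.
 \item Each arc of the directed cycle supplies one tooth, and every other arc supplies zero or two. The number of teeth is therefore odd.
\end{enumerate}

\subsection{Corollaries and consequences}

The reduction also recovers the version for small teeth in~\cite[Corollary~2]{FD}.

\begin{corollary}\label{cor:small}
Theorem~\ref{thm:main} remains true if only combs with $|T_i\cap H|=|T_i\setminus H|\in\{1,2\}$ for all $i$ are admitted.
\end{corollary}

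Finet and Drouin-Touchette deduce from Theorem~\ref{thm:main} that it is hard to estimate the largest violation, to test membership in the comb relaxation, and to optimize over that relaxation. Those deductions do not depend on the construction, and we refer to~\cite[Section~2.2]{FD} for them.

\section{Proof details}\label{sec:proof}

\subsection{Structure of violated combs}\label{subsec:structure}

The first lemma is known. It appears in this form in~\cite[Section~3.1]{FD} and rests on the description of maximally violated combs used in~\cite{ABCC,FT,Letchford}. We include its proof.

\begin{lemma}\label{lem:structure}
Let $x\in\SEP(n)$ be half-integral. In a violated comb, all teeth and all their halves are tight, and every edge cut by the handle has both ends in one tooth.
\end{lemma}

\begin{proof}
Put $A_i=T_i\cap H$ and $B_i=T_i\setminus H$. The edges between $A_i$ and $B_i$ have total weight $\frac12\bigl(d(A_i)+d(B_i)-d(T_i)\bigr)$. Let $r\geq0$ be the weight of the edges cut by $H$ that do not have both ends in one tooth. Then
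\[
 d(H)+\sum_{i=1}^s d(T_i)=r+\frac12\sum_{i=1}^s\bigl(d(A_i)+d(B_i)+d(T_i)\bigr)\geq3s.
\]
The left side is an integer smaller than $3s+1$, so equality holds. Hence $r=0$ and $d(A_i)=d(B_i)=d(T_i)=2$ for all $i$.
\end{proof}

\subsection{A four-vertex square encoding an arc}\label{subsec:square}

A \emph{square} is a set $Q=\{a,a',b,b'\}$ that spans exactly four edges: two \emph{rungs} $aa'$ and $bb'$ of weight $1$, and two \emph{rails} $ab$ and $a'b'$ of weight $\frac12$. By~\eqref{eq:degree}, a set $S$ is tight exactly when $x[S]=|S|-1$. A square spans weight $3$, and any three of its vertices span weight $\frac32$. So
\begin{equation}\label{eq:square-tight}
 \text{the tight subsets of $Q$ are the single vertices, the two rungs, and $Q$.}
\end{equation}

Given a handle $H$, the \emph{color} $h(w)$ of a vertex $w$ is $1$ if $w\in H$ and $0$ otherwise. The next lemma shows that the square imposes the same relation on its corners as the ladder of~\cite{FD}.

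\begin{lemma}\label{lem:square}
Let $x\in\SEP(n)$ be half-integral and let $Q$ be a square. If a comb is violated and each of its teeth that meets $Q$ is contained in $Q$, then
\[
 h(a)-h(b)=h(a')-h(b').
\]
\end{lemma}

\begin{proof}
If $H$ cuts neither rail, both sides are zero. Otherwise, by Lemma~\ref{lem:structure}, some tooth contains a rail, and this tooth and its halves are tight subsets of $Q$. By~\eqref{eq:square-tight}, the tooth is $Q$ and its halves are the rungs. Thus $h(a)=h(a')$ and $h(b)=h(b')$.
\end{proof}

\subsection{From exact cover to a weighted graph}\label{subsec:construction}

Let $\cF$ consist of $p\geq1$ triples in $\{1,\dots,m\}$, so that $m\geq3$. We may assume that every element lies in a triple, since otherwise there is clearly no exact cover.

\subsubsection{The digraph}

The nodes of the digraph $D$ are the \emph{hubs} $0,1,\dots,m$ and the \emph{options} $(j,F)$ with $j\in F\in\cF$. Its arcs are
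\[
 j-1\longrightarrow(j,F)\longrightarrow j\quad\text{for each option }(j,F),
 \qquad\text{and}\qquad m\longrightarrow0.
\]
Any two nodes are joined by at most one arc. Some cycle of $D$ passes through all hubs, and every option is adjacent to two hubs. So $D$ is connected as an undirected graph, and stays connected when any one node is deleted.

\subsubsection{Rings and ties}

The set $V$ contains two vertices $g_v,z_v$ for each node $v$, and four vertices $a_e,a'_e,b_e,b'_e$ for each arc $e$. There are three kinds of edges; see Fig.~\ref{fig:arc}.
\begin{itemize}
 \item \emph{Rings.} For each node $v$, the ring $R_v$ is a cycle of edges of weight $\frac12$ that visits, in this order,
 \[
  g_v,\qquad b'_e,a'_e\ \text{ for each arc $e$ entering }v,\qquad z_v,\qquad a_e,b_e\ \text{ for each arc $e$ leaving }v,
 \]
 and returns to $g_v$. The entering arcs may be listed in any order, and so may the leaving arcs. The rings partition $V$.
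 \item \emph{Ties.} These are also cycles of edges of weight $\frac12$, each visiting its vertices in any order. The tie $G$ passes through all the vertices $g_v$, and the tie $Z_0$ passes through $z_0,\dots,z_m$. For each $F\in\cF$, the tie $Z_F$ is the triangle on the vertices $z_{(j,F)}$ with $j\in F$.
 \item \emph{Rungs.} For each arc $e$, the edges $a_ea'_e$ and $b_eb'_e$ have weight $1$.
\end{itemize}
All other pairs have weight zero. This defines a half-integral vector $x$ in polynomial time.

The sets $Q_e=\{a_e,a'_e,b_e,b'_e\}$ are pairwise disjoint squares, and below ``square'' refers to these sets. One rail of $Q_e$ lies on the ring of the tail of $e$, and the other on the ring of its head. Every vertex lies on one ring and on either one tie or one rung. So all weighted degrees equal two, and the support graph has maximum degree four. Since $D$ has $m+1+3p$ nodes and $6p+1$ arcs,
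\[
 n=2m+30p+6\geq42.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[
 wv/.style={circle,draw,fill=white,inner sep=2.2pt},
 bv/.style={circle,draw,fill=black,inner sep=2.2pt}]
 \node[bv,label=left:$z_u$]  (zu) at (-3.2,1.4) {};
 \node[wv,label=right:$g_u$] (gu) at (3.2,1.4) {};
 \node[bv,label=left:$z_v$]  (zv) at (-3.2,-1.4) {};
 \node[wv,label=right:$g_v$] (gv) at (3.2,-1.4) {};
 \node[bv,label=above:$a_e$] (a) at (-.8,.65) {};
 \node[wv,label=above:$b_e$] (b) at (.8,.65) {};
 \node[bv,label=below:$a'_e$] (ap) at (-.8,-.65) {};
 \node[wv,label=below:$b'_e$] (bp) at (.8,-.65) {};
 \draw (a)--node[above,font=\small]{$\frac12$}(b);
 \draw (ap)--node[below,font=\small]{$\frac12$}(bp);
 \draw[line width=1.8pt] (a)--node[left,font=\small]{$1$}(ap);
 \draw[line width=1.8pt] (b)--node[right,font=\small]{$1$}(bp);
 \draw[dashed] (zu) to[out=-60,in=180] (a);
 \draw[dashed] (b) to[out=0,in=-120] (gu);
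 \draw[dashed] (gu) .. controls (2.7,2.4) and (-2.7,2.4) .. (zu);
 \draw[dashed] (gv) to[out=120,in=0] (bp);
 \draw[dashed] (ap) to[out=180,in=60] (zv);
 \draw[dashed] (zv) .. controls (-2.7,-2.4) and (2.7,-2.4) .. (gv);
 \node at (0,0) {$Q_e$};
 \node at (-2.1,1.4) {$R_u$};
 \node at (-2.1,-1.4) {$R_v$};
\end{tikzpicture}
\caption{The square of an arc $e$ from $u$ to $v$. Dashed curves are paths of the two rings, and ties are not drawn. The black vertices belong to the handle when $e$ is on the directed cycle of an exact cover.}
\label{fig:arc}
\end{figure}

\subsection{Correctness of the reduction}\label{subsec:correctness}

\subsubsection{Classification of tight cuts}

\begin{lemma}\label{lem:cuts}
The point $x$ belongs to $\SEP(n)$. If $S$ is tight, then $S$ or $V\setminus S$ is a single vertex or a subset of a square.
\end{lemma}

\begin{proof}
Form a cycle $C_v$ from the ring $R_v$ by replacing each of its rails with the other three edges of the same square. Let $\cC$ consist of the cycles $C_v$ and the ties. These cycles use each rung twice and every other edge once, so their incidence vectors add up to $2x$. Each vertex lies on exactly two members of $\cC$. Two members that meet share exactly one vertex or exactly one square. The cycles $C_u$ and $C_v$ meet whenever $u$ and $v$ are adjacent in $D$.

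Let $\varnothing\neq S\subsetneq V$ satisfy $d(S)\leq2$. Call a member of $\cC$ \emph{split} if it meets both $S$ and $V\setminus S$. A split cycle has at least two cut edges and so contributes at least $1$ to $d(S)$. Hence at most two members are split.

Two unsplit cycles that meet lie on the same side of the cut. It follows that all unsplit cycles $C_v$ lie on one side. Indeed, if $G$ is unsplit, they all meet $G$. If $G$ is split, then at most one $C_v$ is split, and $D$ is connected without the corresponding node. After complementing $S$ if necessary, the unsplit cycles $C_v$ lie outside $S$. Every tie meets at least three cycles $C_v$, one of which is unsplit. So the unsplit ties lie outside $S$ as well.

Thus both cycles through any vertex of $S$ are split. As $S$ is nonempty, exactly two cycles are split, $d(S)=2$, and $S$ is contained in the intersection of these two cycles.
\end{proof}

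\subsubsection{Confining the teeth to squares}

\begin{lemma}\label{lem:teeth}
Every tooth of a violated comb is contained in a square.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}, the tooth and its halves are tight. By Lemma~\ref{lem:cuts}, a tight set has at most four vertices or misses at most four. A half misses the other half and at least two other teeth, hence at least five vertices. So each half has at most four vertices, and the tooth has between two and eight. The tooth is not a single vertex and its complement has more than four vertices, so Lemma~\ref{lem:cuts} places it in a square.
\end{proof}

\subsubsection{Nonplanar support}

\begin{lemma}\label{lem:nonplanar}
The support graph is nonplanar.
\end{lemma}

\begin{proof}
Fix $F\in\cF$. Let $Y$ be the connected subgraph formed by $Z_0$ and the paths $R_j-g_j$ for $0\leq j\leq m$. Consider the three rails $a_eb_e$, where $e$ is the arc $(j,F)\to j$ and $j\in F$. These rails and the subgraphs $Z_F$, $G$ and $Y$ are pairwise disjoint. Each of the rails is joined to $Z_F$ by the edge $z_{(j,F)}a_e$, to $G$ by the edge $b_eg_{(j,F)}$, and to $Y$ by the rung $a_ea'_e$. Contracting the six subgraphs gives a $K_{3,3}$ minor.
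\end{proof}

\subsubsection{Both directions and NP membership}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in $\NP$, since a comb has polynomial size and \eqref{eq:comb} can be evaluated in polynomial time. The restrictions on the input, including nonplanarity~\cite{HT}, can also be tested in polynomial time. The point $x$ meets these restrictions by Section~\ref{subsec:construction} and Lemmas~\ref{lem:cuts} and~\ref{lem:nonplanar}. It remains to show that $x$ violates a comb inequality if and only if $\cF$ contains an exact cover.

\medskip\noindent\emph{From a cover to a comb.}
Given an exact cover, let $F_j$ be its triple containing $j$. Let $W$ be the directed cycle
\[
 0\to(1,F_1)\to1\to(2,F_2)\to\dots\to(m,F_m)\to m\to0,
\]
which has $2m+1$ arcs. For each node $v$ of $W$, entered by the arc $e$ and left by the arc $e'$ of $W$, take the path of $R_v$ from $a'_e$ through $z_v$ to $a_{e'}$. Let $H$ be the set of vertices on these paths.

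The set $H$ contains no $g_v$, and it contains $z_v$ exactly when $v$ is on $W$. The cycle $W$ visits all hubs, and all or none of the three options of each triple. So $H$ cuts no edge of a tie. The ring edges that it cuts are exactly the two rails of $Q_e$ for each arc $e$ of $W$. For such an arc, $H\cap Q_e=\{a_e,a'_e\}$, so no rung of $Q_e$ is cut. In any other square the rails are uncut, so both rungs are cut or neither is.

Take as teeth the squares of the arcs of $W$ and all the cut rungs. They are pairwise disjoint, they are tight by~\eqref{eq:square-tight}, and each meets both $H$ and its complement. Their number $s$ is $2m+1$ plus an even number, so they form a comb with $H$. Every cut edge lies in a tooth, and each tooth contains cut edges of total weight $1$. Hence $d(H)=s$, the left side of~\eqref{eq:comb} equals $3s$, and the comb is violated.

\medskip\noindent\emph{From a comb to a cover.}
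Let $H$ be the handle of a violated comb. By Lemmas~\ref{lem:structure} and~\ref{lem:teeth}, every edge cut by $H$ lies in a square. So each tie has a single color, and along a ring the color changes only across rails. After complementing $H$ if necessary, $G$ has color $0$. Let $t$ be the color of $Z_0$, and let $y_F$ be the color of $Z_F$. By Lemmas~\ref{lem:square} and~\ref{lem:teeth}, we can define
\[
 f(e)=h(a_e)-h(b_e)=h(a'_e)-h(b'_e)
\]
for each arc $e$. Walk once around $R_v$, starting and ending at $g_v$, which has color $0$. Before $z_v$, the color changes by $f(e)$ for each entering arc $e$. After $z_v$, it changes by $-f(e)$ for each leaving arc $e$. Therefore
\begin{equation}\label{eq:flow}
 \sum_{e\text{ entering }v}f(e)\;=\;h(z_v)\;=\sum_{e\text{ leaving }v}f(e).
\end{equation}
At an option $(j,F)$, this says that both incident arcs have value $y_F$. At the hub $0$, it says that the arc $m\to0$ has value $t$. At the other hubs, it gives
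\[
 \sum_{F\ni j}y_F=t\qquad(1\leq j\leq m).
\]
If $t=0$, then all $y_F$ vanish, and so does $f$. Then no rail is cut, every ring has color $0$, and $H$ is empty, which is impossible. So $t=1$, and the triples with $y_F=1$ form an exact cover.

\medskip
This proves NP-completeness. An exact separation algorithm answers the decision problem, so separation is NP-hard.
\end{proof}

\subsubsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
In the comb built from an exact cover, each tooth is a rung with halves of size one or a square with halves of size two. If there is no exact cover, no comb of any kind is violated. The condition on the teeth is easy to check, so the problem remains in $\NP$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The theorem of Finet and Drouin-Touchette follows from a direct, linear-size reduction from exact cover. A decomposition into cycles locates the tight sets, the size of the square confines the teeth, and an odd directed cycle supplies the parity. The construction does not address the question, raised in~\cite{FD}, of whether the problem stays hard at extreme points of $\SEP(n)$. Our ties also rely on vertices of degree four, and it would be interesting to know the complexity at half-integral points whose support graph has maximum degree three.

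\begin{thebibliography}{99}

\bibitem{ABCC} D.~L. Applegate, R.~E. Bixby, V.~Chv\'atal and W.~J. Cook, \emph{The Traveling Salesman Problem: A Computational Study}, Princeton University Press, 2006.

\bibitem{CFL} A.~Caprara, M.~Fischetti and A.~N. Letchford, On the separation of maximally violated mod-$k$ cuts, \emph{Math. Program.} 87 (2000), 37--56.

\bibitem{Carr} R.~Carr, Separating clique trees and bipartition inequalities having a fixed number of handles and teeth in polynomial time, \emph{Math. Oper. Res.} 22 (1997), 257--265.

\bibitem{Chvatal} V.~Chv\'atal, Edmonds polytopes and weakly Hamiltonian graphs, \emph{Math. Program.} 5 (1973), 29--40.

\bibitem{DFJ} G.~Dantzig, R.~Fulkerson and S.~Johnson, Solution of a large-scale traveling-salesman problem, \emph{Oper. Res.} 2 (1954), 393--410.

\bibitem{FD} Y.~Finet and V.~Drouin-Touchette, Separating comb inequalities is NP-hard, arXiv:2610.09065 (2026).

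\bibitem{FLL} L.~K. Fleischer, A.~N. Letchford and A.~Lodi, Polynomial-time separation of a superclass of simple comb inequalities, \emph{Math. Oper. Res.} 31 (2006), 696--713.

\bibitem{FT} L.~Fleischer and \'E.~Tardos, Separating maximally violated comb inequalities in planar graphs, \emph{Math. Oper. Res.} 24 (1999), 130--148.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}, Freeman, 1979.

\bibitem{GP} M.~Gr\"otschel and M.~W. Padberg, On the symmetric travelling salesman problem I and II, \emph{Math. Program.} 16 (1979), 265--280 and 281--302.

\bibitem{HT} J.~Hopcroft and R.~Tarjan, Efficient planarity testing, \emph{J. ACM} 21 (1974), 549--568.

\bibitem{Karp} R.~M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{Letchford} A.~N. Letchford, Separating a superclass of comb inequalities in planar graphs, \emph{Math. Oper. Res.} 25 (2000), 443--454.

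\bibitem{MS} C.~A. Meyers and A.~S. Schulz, Integer equal flows, \emph{Oper. Res. Lett.} 37 (2009), 245--249.

\bibitem{PG} M.~W. Padberg and M.~Gr\"otschel, Polyhedral computations, in \emph{The Traveling Salesman Problem} (E.~L. Lawler et al., eds.), Wiley, 1985, 307--360.

\bibitem{PR} M.~W. Padberg and M.~R. Rao, Odd minimum cut-sets and $b$-matchings, \emph{Math. Oper. Res.} 7 (1982), 67--80.

\bibitem{Sahni} S.~Sahni, Computationally related problems, \emph{SIAM J. Comput.} 3 (1974), 262--279.

\end{thebibliography}

\end{document}
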